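# Bubble-Nucleation Rates for Radiatively Induced Transitions: Determinant Bounds and the Tail of the Critical Bubble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluctuation determinant of the field that generates the barrier in a radiatively induced first-order phase transition. For a scalar field and any spherical bubble, we prove that its contribution to the action exceeds the effective-potential approximation by at least zero and at most 3/2 times the two-derivative term. We then calculate the contribution of the tail of the bubble, where the derivative expansion fails, for both scalar and gauge fields. It is a universal function of the radius $R$ at which the induced mass falls to the inverse wall thickness. We obtain all its terms that grow with $R$. In gauged Higgs models the Goldstone determinant, which is commonly included at next-to-next-to-leading order, cancels. Its place is taken by $R^3/9+0.843R^2+\dots$ per broken generator, with $R$ in units of the wall thickness. For the $SU(2)$ Higgs model this adds to $-\ln I$ a term that grows as $\frac1{24}\ln^3(g^2/\lambda)$.

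## 1 Introduction

In Langer's theory [1] the nucleation rate $I$ follows from an expansion around the critical bubble $\phi_b(r)$. If the order parameter $\phi$ gives a mass $M=g\phi$ to a second field, then at one loop

$$I=A_\phi\,e^{-S_{\rm tree}-W}.\tag{1.1}$$

Here $A_\phi$ contains the dynamical factor, the translational zero modes and the determinant of the $\phi$ fluctuations. The quantity $W$ is half the logarithm of the determinant of the second field. In a radiatively induced transition $W$ creates the barrier, so it cannot be a small correction.

Strumia and Tetradis [2] studied this problem in two-scalar models, using a coarse-grained free energy. They found prefactors that compete with the exponential, and concluded that Langer's theory is in general not applicable to such transitions.

Later work, building on ref. [3], reorganized the expansion [4–7]. The small parameter is $\epsilon\sim m/M$, where $m$ is the mass of $\phi$ in the false vacuum. The potential term of $W$ is included in the leading action $S_{\rm LO}\sim\epsilon^{-3}$. Its two-derivative term and the two-loop potential form $S_{\rm NLO}\sim\epsilon^{-1}$. Three difficulties remain.

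a) The derivative expansion of $W$ comes without an error bound.

b) The expansion fails in the tail of the bubble, where $M\lesssim m$. Gould and Hirvonen [4] identified this region and estimated its logarithmically enhanced size as an error of the method. For gauge fields the terms with more than two derivatives diverge there, so the most accurate calculations evaluate $W$ numerically [5, 8].

c) In gauged Higgs models, the term of order $\epsilon^0$ is usually taken to be the sum of the Higgs and Goldstone determinants [7, 9]. This neglects the tail. It also neglects the mixing of Goldstone and gauge fields, which is of the same order.

We address all three points. We prove a two-sided bound on the scalar determinant, valid for any couplings. We calculate the tail analytically. We also show that the identification in c) misses a contribution that grows as $\ln^3(1/\epsilon)$.

Several ingredients are known. The lower bound is the Golden–Symanzik inequality [10]. The reduction of the gauge–Goldstone determinant to one ordinary differential equation was found in four dimensions by Endo, Moroi, Nojiri and Shoji [11], and we derive the three-dimensional version that we need. To our knowledge, the upper bound and the tail expansions are new.

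Section 2 defines the models and reduces their determinants to a single type of radial problem. Section 3 contains the calculation. The results and their checks are collected in section 4, and their scope is discussed in section 5.

## 2 The models and their fluctuation determinants

We use the dimensionally reduced theory, with the temperature absorbed in the fields:

$$\mathcal L=\tfrac12(\nabla\phi)^2+\tfrac12m^2\phi^2+\tfrac14\lambda\phi^4+\mathcal L_h ,$$

$$\mathcal L_h=\tfrac12(\nabla\chi)^2+\tfrac12(\mu^2+g^2\phi^2)\chi^2\qquad\text{or}\qquad \mathcal L_h=\tfrac14F_{ij}^2+\tfrac12\phi^2(\nabla\theta-gA)^2 .\tag{2.1}$$

The first choice is the two-scalar model. The symmetric model of ref. [2] has $\mu=m$, and its $\chi^4$ coupling does not enter the determinant. The second choice is the Abelian Higgs model, with the Goldstone field $\phi\theta$ as integration variable. At quadratic order, the $SU(2)$ model with one doublet and gauge coupling $g_2$ gives three copies of it, with $g=g_2/2$.

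The leading potential is

$$V=\tfrac12m^2\phi^2-\frac{n}{12\pi}g^3|\phi|^3+\tfrac14\lambda\phi^4 ,$$

with $n=1,2,6$ for the three models. We define

$$\epsilon=\frac{g^2}{4\pi m},\qquad \frac{\lambda}{g^2}=\bar\lambda\,\epsilon^2,\tag{2.2}$$

and set $m=1$. On the bubble, $M=g\phi_b=f(r)/\epsilon$, where $\nabla^2f=f-nf^2+\bar\lambda f^3$. We take $\epsilon\to0$ at fixed $\bar\lambda<2n^2/9$.

At large $r$ the profile has the form

$$M=C\,\frac{e^{-r}}{r}\,[1+O(\epsilon M)],\qquad C\,\frac{e^{-R}}{R}\equiv 2,\tag{2.3}$$

with corresponding expressions for its derivatives. The second relation defines the radius $R=\ln(1/\epsilon)-\ln\ln(1/\epsilon)+O(1)$.

**The radial problem.** Let $\nu=\ell+\frac12$ and $\Lambda=\ell(\ell+1)$. Let $u$ and $\bar u$ behave as $r^{\ell+1}$ at the origin and solve

$$u''=\Big[\frac{\Lambda}{r^2}+M^2+P\Big]u,\qquad \bar u''=\Big[\frac{\Lambda}{r^2}+P_0\Big]\bar u,\qquad P_0=\mu^2+\frac{2b}{r},\tag{2.4}$$

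where $P-P_0$ decays exponentially. We define

$$D_\ell=\lim_{r\to\infty}\frac{u}{\bar u},\qquad W={\sum_{\ell\ge0}}'\,\nu\ln D_\ell .\tag{2.5}$$

The summand tends to a constant $c$. The prime means that we sum over $\ell<N$, subtract $cN$ and let $N\to\infty$.

This prescription is dimensional regularization [12]. In $d$ dimensions the summand is $\nu^{d-3}$ times a series in $\nu^{-2}$, and its leading term sums to $c\,\zeta(3-d,\nu_{\min})\to-c\,\ell_{\min}$. The scalar determinant is the case $P=\mu^2$, $b=0$.

With $\mathcal M^2=M^2+P$ and $\mathcal M_0^2=P_0$, the first two terms of the derivative expansion are

$$W_0=-\frac13\int dr\,r^2(\mathcal M^3-\mathcal M_0^3),\qquad W_2=\frac1{24}\int dr\,r^2\Big(\frac{\mathcal M'^2}{\mathcal M}-\frac{\mathcal M_0'^2}{\mathcal M_0}\Big).\tag{2.6}$$

The last term is absent for $b=0$.

**Gauge modes with $\ell\ge1$.** The magnetic modes do not mix with $\theta$. They give eq. (2.4) with $P=P_0=0$, and we denote the resulting quantities by $D^M_\ell$ and $W^M$.

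For the remaining modes we choose the gauge $A=a(r)\,\hat r\,Y_{\ell m}$, whose Faddeev–Popov determinant is field independent. The action is

$$\frac12\int dr\,\big[\Lambda a^2+r^2\phi_b^2(\theta'-ga)^2+\Lambda\phi_b^2\theta^2\big].$$

Integration over $\theta$ produces the usual Goldstone determinant $D^G_\ell$, with mass term $\nabla^2\phi_b/\phi_b=V'/\phi_b$. It also adds to the kernel of $a$ the term

$$g^2\Big[\frac1{r^2\phi_b^2}-\partial_r\frac1{\Lambda\phi_b^2}\partial_r\Big]^{-1}=\Lambda\,MH^{-1}M,\qquad H=-\partial_r^2+\frac\Lambda{r^2}+P,$$

where

$$P=M(1/M)''=2M'^2/M^2-M''/M .\tag{2.7}$$

The full determinant is therefore

$$D^G_\ell\det(1+MH^{-1}M)=D_\ell^G\lim_{r\to\infty} u/v,$$

where $Hv=0$ and $v\sim r^{\ell+1}$ at the origin. By eq. (2.3), $P\to1+2/r$. This is the case $\mu=b=1$ of eq. (2.4), and we denote its quantities by $D^E_\ell$ and $W^E$.

The function $v$ can be written down. Let $(r^2\phi_b^2\theta')'=\Lambda\phi_b^2\theta$, with $r\phi_b\theta\sim r^{\ell+1}$ at the origin. Let $u_0$ be the regular free solution of unit mass, normalized in the same way. Substitution shows that

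$$v=\frac{r^2\phi_b\theta'}{\ell},\qquad \bar u=\frac{r(u_0'+u_0)}{\ell+1}.$$

At infinity $\theta'/\theta\to2$ and $r\phi_b\theta/u_0\to D_\ell^G$. Hence $v/\bar u\to(\ell+1)D^G_\ell/\ell$, and

$$D^G_\ell\,\det(1+MH^{-1}M)=\frac{\ell}{\ell+1}\,D^E_\ell .\tag{2.8}$$

The Goldstone determinant has cancelled exactly. The operator that remains is heavy throughout the core of the bubble.

**The gauge mode with $\ell=0$.** Here $a$ can be absorbed in $\theta$. This leaves the Goldstone operator, which has the zero mode $u=rM/M(0)$.

A shift of the operator by a small constant $\delta$ changes this solution by $\delta\,u\int_0^r dr'\,u^{-2}\int_0^{r'}u^2$. Dividing by $\delta\sinh r$ and letting $r\to\infty$ gives

$$\frac{\det'}{\det}=\frac{1}{M(0)\,C}\int dr\,r^2M^2 .$$

The collective coordinate contributes $2\pi(\int d^3x\,\phi_b^2/2\pi)^{1/2}$. This sector therefore multiplies the rate by $Z_0=2\pi\sqrt{2M(0)C}/g$.

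The complete contribution of the gauge and Goldstone fields is

$$W_A=W^M+W^E-\tfrac12\ln(D_0^MD_0^E)-\ln Z_0+{\sum_{\ell\ge1}}'\,\nu\ln\frac\ell{\ell+1}.\tag{2.9}$$

The last sum is a pure number.

## 3 The calculation of the determinants

**An exact identity.** Let $s=\ln r$, with a dot denoting $d/ds$, and let $q=r^2\mathcal M^2$. The function $u/\sqrt r$ is annihilated by $-\partial_s^2+U$, where $U=\nu^2+q$.

For any positive function $h(s)$ we make the Liouville transformation [13]

$$d\xi=\frac{ds}{2h},\qquad u=\sqrt{2rh}\;Y .$$

It gives

$$\frac{d^2Y}{d\xi^2}=(1+\omega)Y,\qquad \omega=4h^2U-2h\ddot h+\dot h^2-1 .\tag{3.1}$$

The condition $\omega=0$ is the Gel'fand–Dikii equation [14], obeyed by the diagonal of the Green function.

By the Jost–Pais formula [15], for integrable $\omega$ the solution that starts as $e^\xi$ ends as $e^\xi\det(1+X)$. Here

$$X=(1-\partial_\xi^2)^{-1/2}\,\omega\,(1-\partial_\xi^2)^{-1/2},\qquad {\rm Tr}X=\frac12\int\omega\,d\xi,\qquad {\rm Tr}X^2\le\frac14\int\omega^2d\xi .$$

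We treat the reference problem in the same way, with a function $h_0$ that approaches $h$ at both ends. The terms $\ddot h$ and $\ddot h_0$ then integrate to zero in the difference, and

$$\ln D_\ell=\int ds\,(F-F_0)+\rho-\rho_0,\tag{3.2}$$

$$F=\frac1{4h}+Uh+\frac{\dot h^2}{4h},\qquad \rho={\rm Tr}\,[\ln(1+X)-X]\le0 .$$

The inequality holds because $1+X$ is positive, like the original operator. We use eq. (3.2) with two different choices of $h$.

**Bounds for the scalar determinant.** In this part $\mathcal M(r)>0$ is any smooth radial mass such that $\mathcal M-\mu$ and its derivatives decay exponentially, with $\mu\ge0$. No small parameter is assumed.

The Feynman–Kac formula and Jensen's inequality for the average along the path give [10]

$${\rm Tr}\big[e^{-t(-\nabla^2+\mathcal M^2)}-e^{-t(-\nabla^2+\mu^2)}\big]\le\int\frac{d^3x}{(4\pi t)^{3/2}}\big(e^{-t\mathcal M^2}-e^{-t\mu^2}\big).$$

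The right side minus the left side, integrated with $dt/2t$, equals $W-W_0$. Thus $W\ge W_0$.

For the upper bound we choose

$$h=G(x)\equiv I_\nu(x)K_\nu(x),\qquad x=r\mathcal M(r),\qquad h_0=G(\mu r).$$

This choice is exact for a constant mass, so $\rho_0=0$.

Define $\sigma=r\mathcal M'/\mathcal M$ and $\varphi_\nu=x^2G'^2/4G$. Since $\dot x=(1+\sigma)x$, we have

$$F=e_\nu(x)+2\varphi_\nu(x)\,\frac{\dot x}{x}+\sigma^2\varphi_\nu(x),\qquad e_\nu=\frac1{4G}+(\nu^2+x^2)G-\varphi_\nu .\tag{3.3}$$

The middle term is a total derivative and cancels against the same term in $F_0$.

For the first term, the equation $\omega=0$ for a constant mass implies $e_\nu'=2xG$, with $e_\nu(0)=\nu$. The addition theorem reads

$$\sum_\ell 2\nu\,G(x)P_\ell(\cos\gamma)=\frac{e^{-xd}}{d},\qquad d=2\sin\frac\gamma2 .$$

Subtracting its value at $x=0$ and letting $d\to0$ gives $\sum(2\nu G-1)=-x$. Hence ${\sum}'\nu(e_\nu-\nu)=-x^3/3$, and the first term of eq. (3.3) yields exactly $W_0$.

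For the last term we use

$$G(x)=\int_0^\infty\frac{kJ_\nu(k)^2\,dk}{k^2+x^2},\qquad \sum_\ell2\nu J_\nu(k)^2=\frac{2k}\pi .$$

The Cauchy–Schwarz inequality gives $\varphi_\nu\le x^4\int dk\,kJ_\nu^2(k^2+x^2)^{-3}$. Therefore

$$\sum_\ell\nu\varphi_\nu\le\frac{x^4}\pi\int_0^\infty\frac{k^2dk}{(k^2+x^2)^3}=\frac x{16}.\tag{3.4}$$

Since $\int ds\,\sigma^2x/16=\frac32W_2$ and $\rho\le0$, this proves $W\le W_0+\frac32W_2$.

**Isolating the tail.** We return to the profile (2.3) and the general problem (2.4). We now choose $h=1/(2\sqrt U)$, and similarly for $h_0$. Then

$$F=\sqrt U+\frac{\dot q^2}{32U^{5/2}},\qquad \omega=\frac{\ddot q}{4U^2}-\frac{5\dot q^2}{16U^3}.$$

The Euler–Maclaurin formula for half-integers gives

$${\sum_\ell}'\nu(F-\nu)=-\frac{q^{3/2}}3+\frac{q^{1/2}}{24}+\frac{\dot q^2}{96q^{3/2}}+E_0(q)+\dot q^2E_2(q),\tag{3.5}$$

with $|E_0|\lesssim q^{1/2}/(1+q)$ and $|E_2|\lesssim q^{-3/2}/(1+q)$. The first three terms integrate to $W_0+W_2$. They also give a boundary term $r\mathcal M/12$, which cancels against the reference problem.

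For the remaining terms we split the radial axis at $r=\epsilon^{1/2}$ and at the point where $M=\epsilon^{-1/2}$.

- In the middle region $|\omega|\lesssim(1+r)^2q/U^2\ll1$. By the bound on ${\rm Tr}X^2$, its contribution to $\sum\nu\rho$ is at most of order $\int ds\,(1+r)^4q^{-1/2}=O(\epsilon^{1/2}R^2)$. The $E$ terms obey the same estimate. The kernel $\frac12e^{-|\xi-\xi'|}$ couples the other two regions only by exponentially small terms.
- In the inner region $q=\mathcal M(0)^2r^2[1+O(\epsilon)]$. A shift of $s$ removes $\mathcal M(0)$, so this region contributes a pure number. The reference problem also contributes a pure number.
- In the outer region we may replace $M$ by $Ce^{-r}/r$ and $P$ by $P_0$, with relative error $O(\epsilon^{1/2})$.

It follows that

$$W=W_0+W_2+\mathcal T_{\mu b}(R)+O(\epsilon^{1/2}R^2),\tag{3.6}$$

where $\mathcal T_{\mu b}$ does not depend on the shape $f$.

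The $E$ terms contribute only $O(1)$ to $\mathcal T_{\mu b}$. For $\mu>0$ this follows directly from their bounds. For $\mu=0$ we have $q=C^2e^{-2r}$, so that

$$\int ds\,\dot q^2E_2=\int dq\,(2\ln C-\ln q)\,qE_2 .$$

The coefficient of $\ln C$ vanishes. Indeed, $E_2$ is a sum over $\nu$ minus the corresponding integral, and $\int_0^\infty dq\,q\nu(\nu^2+q)^{-5/2}=4/3$ is independent of $\nu$.

**The exponential wall.** It remains to calculate $\rho$ in the outer region. Put $r=Re^{y/R}$ and $\kappa^2=\mu^2+\nu^2/R^2$. The potential in the variable $y$ is

$$\frac U{R^2}=\kappa^2+4e^{-2y}+\frac1R\big(2\mu^2y+2b-4y^2e^{-2y}\big)+O(R^{-2}).\tag{3.7}$$

At leading order this is the Liouville wall, with diagonal Green function $I_\kappa K_\kappa(2e^{-y})$. By eq. (3.2), the variation of $\rho$ with the potential is this function minus the first two terms $G_{\rm WKB}$ of its large-$\kappa$ expansion.

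The Mellin transform of $I_\kappa K_\kappa$ gives

$$\begin{aligned}\Delta(t)&\equiv\int dy\,e^{-2ty}\,(I_\kappa K_\kappa-G_{\rm WKB})\\&=\frac{\Gamma(t)\Gamma(\frac12-t)}{4^{1+t}\sqrt\pi}\Big[\frac{\Gamma(\kappa+t)}{\Gamma(\kappa+1-t)}-\kappa^{2t-1}+\frac{t(t-\frac12)(t-1)}3\,\kappa^{2t-3}\Big],\end{aligned}\tag{3.8}$$

for $-\min(1,\kappa)<t<5/2$. We introduce Binet's function and its subtracted form,

$$B(\kappa)=\ln\Gamma(\kappa)-(\kappa-\tfrac12)\ln\kappa+\kappa-\tfrac12\ln2\pi,\qquad \tilde B=B-\frac1{12\kappa}.$$

Expanding eq. (3.8) and using $\Gamma(z+1)=z\Gamma(z)$, we find

$$\Delta(t)=\frac{\tilde B'+t\,(B'^2+2\tilde B'\ln\kappa)}{2\kappa}+O(t^2),\qquad \Delta(1+t)=-\frac{\kappa^2t\,\Delta(t)}{2(1+2t)}+O(t^3).$$

At leading order $\partial\rho/\partial\kappa^2=\Delta(0)$, and $\rho$ vanishes for $\kappa\to\infty$. Hence $\rho=\tilde B(\kappa)$.

The perturbation in eq. (3.7) adds $\rho_1/R$, where $\rho_1=-\mu^2\Delta'(0)+2b\Delta(0)-\Delta''(1)$. Explicitly,

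$$\kappa\rho_1=\tfrac12(\kappa^2-\mu^2)\big(B'^2+2\tilde B'\ln\kappa\big)+(b-\kappa^2)\tilde B' .\tag{3.9}$$

The dominant region is $y\simeq-\ln\kappa$. The next order is therefore $R^{-2}$ times a function that behaves, up to logarithms, as $\kappa^{-3}$ at large $\kappa$ and as $\kappa^{-1}$ at small $\kappa$. It contributes $O(1)$ to $\sum\nu\rho$.

For $\mu>0$ we may replace $\sum\nu$ by $R^2\int_\mu^\infty\kappa\,d\kappa$, again with an error $O(1)$. For $\mu=0$, $\tilde B$ contains the term $-\frac12\ln\kappa$ at small $\kappa$. Since

$$\sum_{\ell<N}\nu\ln(\nu/N)=-\tfrac14N^2-\tfrac1{24}\ln N+O(1),$$

this term adds $\frac1{48}\ln R$. The other singular terms, $-1/12\kappa$ in $\tilde B$ and $\frac1{12}\ln\kappa$ in $\kappa\rho_1$, leave bounded differences between sum and integral. We obtain

$$\mathcal T_{\mu b}=\alpha_\mu R^2+\beta_{\mu b}R+\frac{\delta_{\mu0}}{48}\ln R+O(1),\tag{3.10}$$

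$$\alpha_\mu=\int_\mu^\infty\kappa\tilde B\,d\kappa,\qquad \beta_{\mu b}=\int_\mu^\infty\kappa\rho_1\,d\kappa .$$

**The remaining gauge terms.** In the problem (2.7) we separate the terms that belong to $S_{\rm LO}$ and $S_{\rm NLO}$:

$$W_0^E=-\frac13\int dr\,r^2M^3-\frac12\int dr\,r^2MP+Q_0,\qquad W_2^E=\frac1{24}\int dr\,\frac{r^2M'^2}M+Q_2 .$$

Two integrations by parts give

$$-\frac12\int dr\,r^2MP=-\int dr\,\frac{r^2M'^2}M+\int dr\,M .\tag{3.11}$$

The $M$-dependent parts of the integrands of $Q_0$ and $Q_2$ fall as $1/M$ at large $M$. We may therefore use the outer-region forms of $M$ and $P$. Let $w=M/\sqrt{P_0}$ and $\eta=\ln(2/w)$, so that

$$r=R+\eta-\frac{\eta+1}R+O(R^{-2}).$$

Then $Q_0=\frac13\int\Phi\,d\Omega=\frac13\int_0^\infty dw\,\Omega\,\Phi'(w)$, where

$$\Phi=1+w^3+\tfrac32w-(1+w^2)^{3/2},$$

$$\Omega(r)=\int_0^rdr\,r^2P_0^{3/2}=\frac{r^3}3+\frac{3r^2}2+\frac{3r}2-\frac12\ln r+O(1).$$

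The function $\Phi$ rises from 0 to 1, and

$$\int w^t\,d\Phi=\frac{\Gamma(1+\frac t2)\,\Gamma(-\frac32-\frac t2)}{\Gamma(-\frac32)} .$$

With this weight, $\langle\eta\rangle=\frac43$ and $\langle\eta^2\rangle=\frac{\pi^2}6+\frac{26}9$. Inserting $\Omega(r)=\Omega(R)+R^2\eta+R(\eta^2+2\eta-1)+O(1)$, we obtain

$$Q_0=\frac{R^3}9+\frac{17}{18}R^2+\Big(\frac{\pi^2}{18}+\frac{109}{54}\Big)R-\frac16\ln R+O(1).\tag{3.12}$$

For $Q_2$ we use $dr\,M'^2/M=[1+2/r+O(r^{-2})]\,|dw|$. This gives

$$\begin{aligned}Q_2&=\frac1{24}\int_0^\infty dw\,(R^2+2R\eta+2R)\Big[\frac{w^3}{(1+w^2)^{3/2}}-1\Big]+O(1)\\&=-\frac{R^2+3R}{12}+O(1).\end{aligned}\tag{3.13}$$

Here the square bracket integrates to $-2$, and to $-1$ when multiplied by $\eta$.

Finally we need the two $\ell=0$ determinants in eq. (2.9). In the core both solutions are

$$u\simeq\frac{\sinh\int_0^rM}{\sqrt{M(0)M(r)}} .$$

In the tail they match onto $\mathcal NK_0(M)$ and $\mathcal NK_1(M)$ respectively, with

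$$\mathcal N=\frac{\exp\int_0^\infty M\,dr}{\sqrt{2\pi M(0)}} .$$

The reference solutions are $r$ and $re^r$. Hence $D_0^M=\mathcal N$ and $D_0^E=\mathcal N/C$, up to shape-independent factors $1+O(1/R)$. Therefore

$$-\tfrac12\ln(D_0^MD_0^E)-\ln Z_0=-\int dr\,M+\tfrac12\ln\epsilon+O(1/R).\tag{3.14}$$

## 4 Results

**Bounds in the two-scalar model.** For every smooth spherical profile with an exponential tail, and for all couplings, we have proved

$$\boxed{\;0\;\le\;W+\frac1{12\pi}\int d^3x\,(\mathcal M^3-\mu^3)\;\le\;\frac1{64\pi}\int d^3x\,\frac{(\nabla\mathcal M)^2}{\mathcal M}\;}\tag{4.1}$$

where $\mathcal M^2=\mu^2+g^2\phi^2>0$. This includes a field that is massless in the false vacuum. On the critical bubble the right side is $O(\epsilon^2)$ relative to $S_{\rm LO}$.

The bound also controls the barrier of the full nonlocal functional $S_{\rm tree}+W$, obtained by integrating out $\chi$ exactly. Consider paths of spherical configurations from $\phi=0$ to negative free energy. Define the barrier $\mathcal S$ as the infimum over such paths of the maximal free energy along the path. Let $\mathcal S_0$ be the same quantity for $S_{\rm tree}+W_0$, which is the usual bounce action in the one-loop potential.

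For $\mu>0$ we have $M^2/\mathcal M^3\le2/(3\sqrt3\,\mu)$. By eq. (4.1), the nonlocal functional then lies between the local one and the local one with its kinetic term multiplied by a constant $Z$. Rescaling lengths by $\sqrt Z$ gives

$$\mathcal S_0\le\mathcal S\le Z^{3/2}\mathcal S_0,\qquad Z=1+\frac{g^2}{48\sqrt3\,\pi\mu}.\tag{4.2}$$

**The tail in the two-scalar model.** The error of the two-derivative approximation is given by eqs. (3.6) and (3.10) with $b=0$. To evaluate the leading coefficient we use the standard integrals

$$\tilde B'=\frac2{\kappa^2}\int_0^\infty\frac{t^3\,dt}{(t^2+\kappa^2)(e^{2\pi t}-1)},\qquad \int_0^1\kappa\ln\Gamma(\kappa)\,d\kappa=\frac{\ln2\pi}4-\frac1{12}+\zeta'(-1).$$

They give

$$\alpha_0=-\frac{\zeta(3)}{8\pi^2}\simeq-0.0152,\qquad \alpha_1=\alpha_0-\frac{11}{72}-\zeta'(-1)\simeq-0.0026 .\tag{4.3}$$

These coefficients are small. For a scalar field, $W_0+W_2$ is therefore an accurate approximation, provided that $\mathcal M$ is not expanded in $\mu/M$.

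**Gauged Higgs models.** Inserting eqs. (3.10)–(3.14) in eq. (2.9), we find

$$\boxed{\begin{aligned}W_A&=-\frac1{6\pi}\int d^3x\,M^3-\frac{11}{48\pi}\int d^3x\,\frac{(\nabla M)^2}M+\frac12\ln\epsilon+\mathcal T_A(R)+O(\epsilon^{1/2}R^2),\\ \mathcal T_A&=\frac{R^3}9+c_2R^2+c_1R-\frac7{48}\ln R+O(1).\end{aligned}}\tag{4.4}$$

The function $\mathcal T_A$, including its bounded part, is independent of the shape of the bubble. Its coefficients are

$$c_2=\frac{17}{24}-\zeta'(-1)-\frac{\zeta(3)}{4\pi^2}\simeq0.843,\qquad c_1=\frac{\pi^2}{18}+\frac{191}{108}+\beta_{00}+\beta_{11}.\tag{4.5}$$

The two $\beta$ terms are small. The part of $\beta_{00}$ linear in $\tilde B'$ is

$$\frac{\zeta(3)(\frac12-\gamma_E-\ln2\pi)+\zeta'(3)}{4\pi^2}\simeq-0.063 .$$

The rest can be bounded using $|B'|\le\min(1/2\kappa,\,1/12\kappa^2)$ and $0<\tilde B'\le1/120\kappa^4$. This gives $2.24<c_1<2.31$.

**Checks.** The following properties were not imposed in the calculation.

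1. For $SU(2)$, the gradient term of eq. (4.4) becomes $-\frac{11g_2}{32\pi}\int(\nabla\phi)^2/\phi$. This is the known coefficient [5, 7].
2. The noncovariant term $\int dr\,M$ cancels between eqs. (3.11) and (3.14). The dependence on $M(0)$ cancels between the determinants and the zero mode. Both cancellations are required by locality in the core.
3. At distances much larger than $1/m$ the bubble acts as a hard sphere. A massless field then contributes $-a\ln R$ to $W$, where $a$ is the $t$-independent term of its heat trace. For a sphere, $a=-1/48$ with Dirichlet conditions and $a=7/48$ with Neumann conditions [16]. A massless $\chi$ obeys Dirichlet conditions, in agreement with eq. (3.10). The scalar dual to the photon obeys Neumann conditions on a superconductor, in agreement with eq. (4.4). There the coefficient arose as $\frac1{48}-\frac16$, from two separate parts of the calculation.

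**The rate.** We now combine eq. (4.4) with the power counting of refs. [3–7]. The two-loop potential belongs to $S_{\rm NLO}$. The shift of the bubble and the remaining loops are of order $\epsilon$ times powers of $R$. This also holds in the tail, where the loop parameter is $g^2/4\pi m=\epsilon$.

For $n_A$ broken generators,

$$-\ln I=S_{\rm LO}+S_{\rm NLO}-\ln A_\phi+n_A\Big[\mathcal T_A(R)+\tfrac12\ln\epsilon\Big]+o(1).\tag{4.6}$$

The factor $A_\phi$ is evaluated with the operator $-\nabla^2+V''(\phi_b)$. For $SU(2)$, $n_A=3$ and one adds $\ln4\pi$, because the group volume is $2\pi^2$ rather than $(2\pi)^3$.

In refs. [7, 9] the square bracket is replaced by the contribution of the Goldstone determinant. Apart from its zero-mode factor, that determinant depends only on $f$ and stays bounded as $\epsilon\to0$. The bracket instead grows as $\frac19\ln^3(1/\epsilon)$. For $SU(2)$, the missing contribution to $-\ln I$ is asymptotically $\frac1{24}\ln^3(g^2/\lambda)$. It suppresses the rate, and it eventually exceeds every other term beyond $S_{\rm NLO}$.

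## 5 Discussion and conclusions

We have bounded the determinant that generates a radiative barrier, and calculated it beyond the order at which the derivative expansion fails. There are two main consequences.

a) The large prefactors found in ref. [2] are not a general property of radiatively induced transitions. The logarithm of the regulated prefactor of the second field is a difference of two determinants, with squared masses $\mathcal M^2$ and $\mathcal M^2+k^2$. Apply eq. (4.1) to both, on the profile (2.3) and with a coarse-graining scale $k\sim m$. The difference is $O(\epsilon^{-1})$, while the action is of order $\epsilon^{-3}$. The stronger of the two radiative examples displayed in ref. [2] has initial couplings $\lambda/g^2=1/20$ in our notation. Since $\bar\lambda<2/9$, this corresponds to $\epsilon>0.47$, which is not small.

b) In gauged Higgs models the heavy region extends logarithmically far beyond the wall. The Goldstone boson is absorbed by the gauge field wherever $M\gg m$, even if $\phi$ is already much smaller than at the centre. The bubble therefore removes a mode of free-energy density $-m^3/12\pi$ from a ball of radius $R/m$. The cost is $R^3/9$. Numerical evaluations of the full mixed determinant [8] contain this effect, and eq. (4.4) provides an analytic test for them.

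Our statements have different status. Eqs. (4.1) and (4.2) are proved inequalities. Eqs. (3.10) and (4.4) are asymptotic expansions at fixed bubble shape, with remainders estimated in order of magnitude. Eq. (4.6) relies in addition on the standard power counting for higher loops.

We have not evaluated the bounded part of $\mathcal T_A$, so our explicit terms fix the rate up to a bounded factor. This factor depends only on $R$, and a single tabulation would serve for all potentials. We have not addressed the dynamical factor.

The calculation uses only a smooth, heavy core and the tail (2.3). It therefore also applies to other potentials with a symmetric false vacuum and the same mass hierarchy.
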